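\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The range of the limiting absorption principle]{The range of the limiting absorption principle on $L^p$-spaces under Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

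\begin{document}

\begin{abstract}
In this paper, we study the $L^p$-$L^q$ bounds for the resolvent of a Fourier multiplier whose level sets have Fourier decay of order $k$. We show that the range obtained by Taira is optimal only when $2k$ is an integer, and we enlarge it for every other $k$ under the same hypothesis. For convex level sets we find the optimal range and the optimal H\"older exponent, up to endpoints. A counterexample shows that the convex range fails in general.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the set of pairs $(p,q)$ for which the resolvent of a Fourier multiplier on $\re^d$ or $\ze^d$ is bounded from $L^p$ to $L^q$, uniformly up to the spectrum.

For the Laplacian such bounds go back to Kenig, Ruiz and Sogge \cite{KRS}, and Guti\'errez \cite{Gu} obtained the full range at a fixed energy. They control Birman--Schwinger operators, and thus lead to a scattering theory for potentials in Lebesgue spaces \cite{IS}. For a general symbol, the curvature of the sphere is replaced by Fourier decay of some order $k$ for the level sets. Cuenin \cite{C} treated the duality line. Taira \cite[Theorem 1.2]{Ta} obtained the pentagon $S_k$ recalled below, together with H\"older continuity on the duality line and a Carleman estimate on $\re^d$.

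The same pentagon appears in the work of Bak and Seeger \cite{BS} on general measures, of Mandel and Schippa \cite{MS} on surfaces with $2k$ nonvanishing curvatures, and of Cuenin and Schippa \cite{CS} on generic surfaces in $\re^3$. Later progress, such as \cite{Ch}, comes from finding the best $k$ for a particular symbol. Here we show that the decay hypothesis itself gives more than $S_k$.

Throughout, $X=\re$ or $X=\ze$, $d\geq2$, and $\widehat{X^d}$ is $\re^d$ or $(\re/2\pi\ze)^d$ respectively. Let $T\in C^\infty(\widehat{X^d},\re)$, and let $dS$ be the surface measure on $M_\lambda=\{T=\lambda\}$. For $I\subset\re$ we put $I_\pm=\{z\mid \operatorname{Re}z\in I,\ \pm\operatorname{Im}z\geq0\}$. We write $R_0^\pm(z)=(T(D)-z)^{-1}$, which for real $z$ means the boundary value from $\pm\operatorname{Im}z>0$. Our hypothesis is that of \cite{Ta}.

\begin{ass}\label{assa}
The set $U\subset\widehat{X^d}$ is open and relatively compact, $\nabla T\neq0$ on $\bar U$, $I$ is a compact interval, and $k>0$. For every $\chi\in C_c^\infty(U)$,
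\[
\Big|\int_{M_\lambda}e^{ix\cdot\xi}\chi(\xi)\,dS(\xi)\Big|\leq C_\chi(1+|x|)^{-k},\qquad x\in X^d,\ \lambda\in I.
\]
\end{ass}

For $1\leq p,q\leq\infty$, let $p^*=p/(p-1)$ and
\[
a=\max\Big\{\frac1q,\frac1{p^*}\Big\},\qquad b=\min\Big\{\frac1q,\frac1{p^*}\Big\}.
\]
In these coordinates $S_k$ is given by $a+b\leq k/(k+1)$ and $a<k/(2k+1)$. Set
\[
m=\lceil2k\rceil,\qquad \kappa=k-\frac{m-1}2\in\Big(0,\frac12\Big],\qquad
\gamma=\begin{cases}k(1-2k),&m=1,\\[2pt] \dfrac{\kappa(1-2\kappa)}{m^2(m+1)},&m\geq2.\end{cases}
\]
Thus $\gamma>0$ exactly when $2k$ is not an integer. We define
\[
\beta_1(p,q)=\min\Big\{k-(k+1)(a+b),\ k-(2k+1)a+\gamma\Big(a-\frac{k+1}kb\Big)\Big\}
\]
and $\mu_{N,\tau}(x)=(1+|x|^2)^N(1+\tau|x|^2)^{-N}$.

Our first result requires nothing beyond Assumption \ref{assa}.

\begin{thm}\label{main}
Suppose Assumption \ref{assa}. Let $\chi\in C_c^\infty(U)$ and $\beta=\beta_1(p,q)>0$.
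\begin{itemize}
\item[$(i)$] $\sup_{z\in I_\pm}\|\chi(D)R_0^\pm(z)\|_{B(L^p(X^d),L^q(X^d))}<\infty$.
\item[$(ii)$] If $0<\alpha\leq1$ and $\alpha<\beta$, then
\[
\|\chi(D)(R_0^\pm(z)-R_0^\pm(z'))\|_{B(L^p(X^d),L^q(X^d))}\leq C|z-z'|^\alpha,\qquad z,z'\in I_\pm.
\]
\item[$(iii)$] For $N\geq0$, $0<\tau\leq1$, $\lambda\in I$ and $u\in\mathcal S(X^d)$,
\[
\|\mu_{N,\tau}\chi(D)u\|_{L^q(X^d)}\leq C_N\|\mu_{N,\tau}(T(D)-\lambda)\chi(D)u\|_{L^p(X^d)}.
\]
\end{itemize}
\end{thm}

\begin{rem}
The region $\beta_1>0$ contains all of $S_k$ except its edge on the line $a+b=k/(k+1)$, for which we refer to \cite{Ta}. If $2k\notin\ze$, it also contains two triangles outside $S_k$. For $p=1$, the condition $q>2+1/k$ becomes $q>2+(1-\gamma)/k$.

In \cite{Ta}, part $(ii)$ is proved for $q=p^*$ only, with $\alpha=\min\{\beta_1,2/p-1\}$. Part $(iii)$ is given there for $X=\re$, with additional Besov norms, and is expected for $X=\ze$.
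\end{rem}

\subsection{Convex level sets}
We say that \emph{the level sets are convex} if, for each $\lambda\in I$, the second fundamental form of $M_\lambda\cap U$ with respect to $\nabla T$ is everywhere nonnegative or everywhere nonpositive. No finite type condition is imposed. Set
\[
\beta_2(p,q)=\min\Big\{k-(k+1)(a+b),\ k-(2k+1)a+\kappa(a-b),\ \frac m2-(m+1)a\Big\}.
\]

\begin{thm}\label{convex}
Suppose Assumption \ref{assa}, and suppose that the level sets are convex or that $d=2$. Then Theorem \ref{main} holds with $\beta=\beta_2(p,q)$.
\end{thm}

\begin{example}
If $k\leq1/3$, the region $\beta_2>0$ is the whole triangle $1/p-1/q>1/(k+1)$. For $T=\xi_1^4+\xi_2^4$ and $I\subset(0,\infty)$ we have $k=1/4$. For $p=1$, the ranges given by $S_k$, Theorem \ref{main} and Theorem \ref{convex} are $q>6$, $q>11/2$ and $q>5$.
\end{example}

\subsection{Optimality}
Part $(i)$ of the next theorem shows that the range and the H\"older exponent in Theorem \ref{convex} are optimal up to endpoints. It is natural to expect the same range without convexity. Part $(ii)$ disproves this whenever $\kappa\leq1/(m+2)$, since then $\beta_2(1,q)>0$ for all $q>2+(1-\kappa)/k$.

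\begin{thm}\label{sharp}
Let $X=\re$ and $k>0$.
\begin{itemize}
\item[$(i)$] Let $\alpha\geq0$ and $\alpha>\beta_2(p,q)$. There exist $d$, a symbol $T$ with convex level sets satisfying Assumption \ref{assa}, and $\chi\in C_c^\infty(U)$ such that $I\ni\lambda\mapsto\chi(D)R_0^+(\lambda)\in B(L^p,L^q)$ is not bounded (if $\alpha=0$), or not H\"older continuous of order $\alpha$ (if $\alpha>0$).
\item[$(ii)$] There exist $d$, a symbol $T$ satisfying Assumption \ref{assa}, $\chi\in C_c^\infty(U)$ and $q>2+(1-\kappa)/k$ such that $\sup_{\lambda\in I}\|\chi(D)R_0^+(\lambda)\|_{B(L^1,L^q)}=\infty$.
\end{itemize}
\end{thm}

Call $(p,q)$ \emph{admissible} if Assumption \ref{assa} implies the conclusion of Theorem \ref{main} $(i)$ on $\re^d$ for every $d$. Let $q(k)$ be the infimum of those $q$ for which $(1,q)$ is admissible.

\begin{cor}\label{cor}
There is an admissible pair outside $S_k$ if and only if $2k\notin\ze$. For $0<k<1/2$ we have $1+1/k<q(k)\leq1+1/k+2k$.
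\end{cor}

\begin{rem}
Optimality is meant as a function of $k$; the dimension of the examples depends on the exponents. We do not decide the boundary of the region $\beta_2>0$, and we do not determine $q(k)$ exactly when $2k\notin\ze$.
\end{rem}

The gain arises because the number of nonvanishing curvatures is an integer: decay of order $k$ forces $m$ curvatures outside a small set. Splitting an oscillatory integral by the size of the Hessian is familiar from work on maximal averages, for instance \cite{Gr}. Polynomial approximation followed by repeated rescaling is used in the decoupling theory of Li and Yang \cite{LY}. Our counterexample borrows from Varchenko \cite{V} the device of a real sphere of degenerate points that shrinks to a point.

We close with some notation. We write $\|\cdot\|_{p\to q}$ for the norm of $B(L^p,L^q)$, $\jap t=1+|t|$ and $t_+=\max(t,0)$. The closed ball of radius $r$ about $0$ is $B_r$. Given a parameter $R\geq1$, $F\lessapprox G$ means $F\leq C_\e R^{C\e}G$ for small $\e>0$, with $C$ independent of $\e$.

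\section{Abstract theorem}

Let $n\geq1$ and $h\in C^\infty(B_4,\re)$, where $B_4\subset\re^n$. For an amplitude $\phi$ we set
\[
E_\phi f(x,t)=\int e^{i(x\cdot\xi+th(\xi))}f(\xi)\phi(\xi)\,d\xi,\qquad K_\phi=E_\phi1.
\]

\begin{ass}\label{assb}
$|K_\phi(x,t)|\leq C_0\|\hat\phi\|_{L^1}\jap t^{-k}$ for all $\phi\in C_c^\infty(B_3)$.
\end{ass}

Let $c(t)$ be measurable, bounded by $1$ and supported in $\{R\leq\jap t\leq2R\}$. We denote by $\cA_R[\phi]$ the convolution with $c(t)K_\phi(x,t)$ on $\re^{n+1}$. Fix $\phi_0\in C_c^\infty(B_2)$ with $0\leq\phi_0\leq1$ and $\phi_0=1$ on $B_1$.

\begin{prop}\label{abstract}
Suppose Assumption \ref{assb}. Let $\beta=\beta_1(p,q)$. If $n=1$, or if $h$ is convex or concave, we also allow $\beta=\beta_2(p,q)$. If $\beta>0$, then
\[
\|\cA_R[\phi_0]\|_{p\to q}\lessapprox R^{-\beta}.
\]
The constants are independent of $c$, and depend on $h$ only through $C_0$ and bounds for its derivatives.
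\end{prop}

We may assume that $R$ is large. The adjoint of $\cA_R[\phi]$ has the same form, so we may also assume $a=1/q$ and $b=1/p^*$. Note that $\beta>0$ implies $a<1/2$.

\subsection{Preliminary estimates}

\begin{lem}\label{TT}
Let $0\leq\phi\leq1$, $2\leq r\leq\infty$ and $y=1/r$. Let $J$ run over the intervals of length $R$.
\begin{itemize}
\item[$(i)$] If $R^{-1}\leq\delta\leq1$ and $|K_\phi(x,t)|\leq V\jap{\delta t}^{-\sigma}$ for $|t|\leq R$, then
\[
\|E_\phi f\|_{L^r(\re^n\times J)}\lessapprox V^{\frac12-y}\delta^{-y}(\delta R)^{((\sigma+1)y-\frac\sigma2)_+}\|f\|_{L^2(\phi\,d\xi)}.
\]
\item[$(ii)$] If $\|E_\phi f\|_{L^r(\re^n\times J)}\leq M\|f\|_{L^2}$ for all $J$, then $\cA_R[\phi]$ has norm $O(R^{1/2}M)$ from $L^2$ to $L^r$ and from $L^{r^*}$ to $L^2$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Convolution with $K_\phi(\cdot,t)$ is bounded on $L^2$, so its norm from $L^{r^*}$ to $L^r$ is $O((V\jap{\delta t}^{-\sigma})^{1-2y})$. By Young's inequality, $E_\phi E_\phi^*$ is bounded by the $L^{r/2}(-R,R)$ norm of this function.

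$(ii)$ We have
\[
\cA_R[\phi]f=C\int\hat c(\tau)e^{it\tau}E_\phi[\hat f(\cdot,h(\cdot)+\tau)]\,d\tau.
\]
The Cauchy--Schwarz inequality gives $\|\cA_R[\phi]f\|_{L^r(\re^n\times J)}\lesssim R^{1/2}M\|f\|_{L^2}$. The left side depends only on the values of $f$ at times within $2R$ of $J$, so we can sum over $J$. The other bound follows by duality.
\end{proof}

For a finite positive measure $\nu$ and a real function $F$, the Fej\'er kernel gives
\begin{equation}\label{fejer}
\nu(\{|F|\leq\delta\})\lesssim\delta\int_{|t|\leq1/\delta}\Big|\int e^{itF}d\nu\Big|\,dt.
\end{equation}

\begin{lem}\label{plate}
Let $0<\delta\leq1$ and let $\ell$ be an affine function.
\begin{itemize}
\item[$(i)$] If $|h-\ell|\leq\delta$ on an ellipsoid $\Omega\subset B_3$, then $|\Omega|\lesssim\delta^k$. In particular $m\leq n$.
\item[$(ii)$] Let $0\leq l<m$, write $\xi=(u,v)$ with $u\in\re^l$, and let $H$ be an affine map. Then
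\[
|\{\xi\in B_{5/2}\mid|u-Hv|\lesssim\delta^{1/2},\ |h-\ell|\lesssim\delta\}|\lesssim\delta^{\frac l2+\frac\kappa m}.
\]
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Apply Assumption \ref{assb} with $t=1/(2\delta)$ to a nonnegative bump function on $\Omega$. The norm $\|\hat\phi\|_{L^1}$ is invariant under affine changes of variables. Balls of radius comparable to $\delta^{1/2}$ then show that $k\leq n/2$.

$(ii)$ Take $\phi=\varphi_1(\xi)\varphi_2(\delta^{-1/2}(u-Hv))$ with fixed nonnegative cutoffs $\varphi_1,\varphi_2$. Then $\|\hat\phi\|_{L^1}\lesssim1$ and $\int\phi\lesssim\delta^{l/2}$. Hence
\[
\Big|\int e^{it(h-\ell)}\phi\,d\xi\Big|\lesssim\min\{\delta^{l/2},|t|^{-k}\}\leq\delta^{\frac l2(1-\frac1m)}|t|^{-\frac km}.
\]
Since $k/m<1$ and $k-l/2\geq\kappa$, the claim follows from \eqref{fejer}.
\end{proof}

\subsection{Estimates for general phases}
Let $\cM(\xi)$ be the vector of all $m\times m$ minors of $\nabla^2h(\xi)$, and put $\omega=2\kappa/(m^2(m+1))$. The following estimate is proved in Appendix \ref{appA}.

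\begin{prop}\label{sublevel}
Under Assumption \ref{assb}, $|\{\xi\in B_2\mid|\cM(\xi)|\leq\eta\}|\leq C_\e\eta^{\omega-\e}$ for all $\e>0$ and $0<\eta\leq1$.
\end{prop}

Let $\vartheta=1/2$ if $m=1$ and $\vartheta=1$ if $m\geq2$, and put $\eta_0=R^{-(1-2\kappa)/(2\vartheta)}$. Then
\begin{equation}\label{eta0}
R^{-m/2}\eta_0^{-\vartheta}=R^{-k},\qquad\eta_0^\omega=R^{-\gamma}.
\end{equation}
Take a radial cutoff $\varphi$, equal to $1$ on $B_1$ and supported in $B_2$. We write $\phi_0=\phi_\flat+\sum_\eta\phi_\eta$, where
\[
\phi_\flat=\phi_0\,\varphi(\cM/\eta_0),\qquad\phi_\eta=\phi_0\,\big(\varphi(\cM/2\eta)-\varphi(\cM/\eta)\big),
\]
and $\eta=\eta_0,2\eta_0,4\eta_0,\dots$ takes $O(\log R)$ values.

\begin{lem}\label{osc}
For $|t|\sim R$ we have $|K_{\phi_\eta}(x,t)|\lessapprox R^{-m/2}\eta^{-\vartheta}$.
\end{lem}

\begin{proof}
On a cube of side $R^{-\e}$, $h$ is within $R^{-2}$ in $C^3$ of a Taylor polynomial $P$ whose degree depends only on $\e$. There are $\lessapprox1$ such cubes.

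Let $m=1$, so that $\cM=\nabla^2h$ and $\eta\geq R^{-1}$. By a finite partition of unity in the variable $\nabla^2h/\eta$, we may assume that $|\pa_e^2h|\gtrsim\eta$ on the support of the amplitude, for a fixed unit vector $e$. A polynomial $Q$ in one variable of bounded degree satisfies $\int_{|Q|\lesssim\eta}|Q'|\lesssim\eta$. Applying this to the entries of $\nabla^2P$, we see that the amplitude has total variation $\lessapprox1$ on each line parallel to $e$. Van der Corput's lemma \cite[Chapter VIII]{St}, on each interval where the amplitude is nonzero, gives the claim.

Let $m\geq2$, so that $\eta\geq R^{-1/2}$. Put $\rho=R^{-1/2+\e}$ and $\Gamma=\nabla h+x/t$. For the amplitude $\phi_\eta(1-\varphi(\Gamma/\rho))$, each integration by parts gains a factor $(R\rho\min\{\rho,\eta\})^{-1}\leq R^{-\e}$, so this part is negligible. The remainder is bounded by the measure of $\{|\Gamma|\leq2\rho,\ |\cM|\geq\eta\}$. Within one cube, consider the part of this set where a given minor of $\nabla^2P$ has modulus $\gtrsim\eta$. This minor is the Jacobian of $m$ components of $\nabla P$ with respect to $m$ of the variables. By B\'ezout's theorem this change of variables has bounded multiplicity, so the measure is $O(\rho^m/\eta)$.
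\end{proof}

\begin{proof}[Proof of Proposition \ref{abstract} for $\beta=\beta_1$]
Let $|t|\sim R$. Since $K_{\phi_\flat}=K_{\phi_0}-\sum K_{\phi_\eta}$, Lemma \ref{osc} and \eqref{eta0} give $|K_{\phi_\flat}|\lessapprox R^{-k}$. By Plancherel's theorem and Proposition \ref{sublevel},
\[
\|K_{\phi_\flat}(\cdot,t)\|_{L^2}^2\lessapprox\eta_0^\omega,\qquad\|K_{\phi_\eta}(\cdot,t)\|_{L^2}^2\lessapprox\eta^\omega.
\]
Let $q_1>2+(1-\gamma)/k$. Then $\vartheta(q_1-2)\geq\omega$, so $\eta^\omega(R^{-m/2}\eta^{-\vartheta})^{q_1-2}$ is largest at $\eta=\eta_0$. Therefore $\|K_{\phi_0}(\cdot,t)\|_{L^{q_1}}^{q_1}\lessapprox R^{-\gamma-k(q_1-2)}$, and integration in $t$ yields
\begin{equation}\label{edge}
\|\cA_R[\phi_0]\|_{1\to q_1}\lessapprox R^{(2k+1-\gamma)/q_1-k}.
\end{equation}

We now interpolate in the $(1/q,1/p^*)$-plane. At $O=(0,0)$ the norm is $O(R^{-k})$. At $Q=(\frac12,\frac k{2k+2})$ and $Q'=(\frac k{2k+2},\frac12)$ it is $\lessapprox R^{1/2}$, by Lemma \ref{TT} with $\delta=1$ and $\sigma=k$. If $b\geq ka/(k+1)$, then $(a,b)$ lies in the triangle $OQQ'$, and we obtain the bound $R^{(k+1)(a+b)-k}$.

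Otherwise $(a,b)$ lies on a segment from $Q$ to a point $(1/q_1,0)$. The second expression in the definition of $\beta_1$ is an affine function which equals $-1/2$ at $Q$ and is positive at $(a,b)$. It is therefore positive at $(1/q_1,0)$, which means that $q_1>2+(1-\gamma)/k$. Interpolation between $Q$ and \eqref{edge} completes the proof.
\end{proof}

\subsection{Estimates for convex phases}
Replacing $t$ by $-t$, we may assume that $h$ is convex or that $n=1$. Set
\[
y=\frac b{2a}\in\Big[0,\frac12\Big],\qquad r=\frac1y,\qquad r_0=\frac{2(m+1)}{m-1}\in(2,\infty],\qquad r_1=\min\{r,r_0\},
\]
with $y=0$ if $a=0$. Fix a small $\e>0$. Let $\cP$ be the compact set of polynomials $P$ of degree at most $2/\e$ such that $P(0)=0$, $\nabla P(0)=0$, $|P|\leq1$ on $B_1$ and, if $n\geq2$, $P$ is convex on $\re^n$. Put $C_*=2+\sup_{P\in\cP}\sup_{B_2}|\nabla P|$.

The next lemma, proved in Appendix \ref{appB}, is one step of our decomposition.

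\begin{lem}\label{step}
For each $P\in\cP$ there exist $\varsigma\in(0,1)$ and finitely many triples $(A_\theta,\delta_\theta,\psi_\theta)$ as follows. The map $A_\theta\zeta=c_\theta+A_\theta'\zeta$ is invertible, $|c_\theta|\leq3/2$, $\|A_\theta'\|\leq1/10$, $0<\delta_\theta\leq1/2$, $0\leq\psi_\theta\in C_c^\infty(A_\theta B_1)$, and $\psi=1-\sum\psi_\theta\geq0$. Moreover, whenever $\|g-P\|_{C^2(B_2)}\leq\varsigma$, the following hold.
\begin{itemize}
\item[$(a)$] On $B_1\cap\supp\psi$, the matrix $\nabla^2g$ has at least $m$ singular values $\geq\varsigma$.
\item[$(b)$] On $A_\theta B_1$, $g$ is within $\delta_\theta$ of its first order Taylor polynomial at $c_\theta$.
\item[$(c)$] $\sum_\theta\delta_\theta^{(m-1)/2+\e}\leq1$.
\item[$(d)$] For $s\in\re^n$ let $\Theta(s)=\{\theta\mid|{}^tA_\theta'(s-\nabla g(c_\theta))|\leq C_*\delta_\theta\}$. Then $\sum_{\theta\in\Theta(s)}\delta_\theta^\e\leq1$, and $\Theta(s)$ is empty if $|s|>C_*$.
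\item[$(e)$] If $\supp\hat F_\theta\subset\{(\zeta,\tau)\mid\zeta\in\supp\psi_\theta,\ |\tau-g(\zeta)|\leq\varsigma\}$, then
\[
\Big\|\sum_\theta F_\theta\Big\|_{L^{r_1}}^2\leq\sum_\theta\delta_\theta^{-\e}\|F_\theta\|_{L^{r_1}}^2.
\]
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{abstract} for $\beta=\beta_2$]
\emph{Cells.} Let $A\zeta=\xi_\Omega+A'\zeta$ be invertible, with $\xi_\Omega\in B_{5/2}$ and $\|A'\|\leq R^{-\e}$, and let $R^{-1}\leq\delta_\Omega\leq1$. We call $\Omega=(A,\delta_\Omega)$ a \emph{cell} if
\[
g_\Omega(\zeta)=\delta_\Omega^{-1}\big(h(A\zeta)-h(\xi_\Omega)-\nabla h(\xi_\Omega)\cdot A'\zeta\big)
\]
is bounded by $1$ on $B_1$. Lemma \ref{plate} $(i)$ gives $|\det A'|\lesssim\delta_\Omega^k$.

The function $g_\Omega$ is defined on $B_{R^\e}$, and is convex there if $n\geq2$. Its derivatives of any order greater than $2/\e$ are $O(R^{-1})$. Hence the $g_\Omega$ are bounded in $C^\infty(B_2)$, and any sequence of them with $R\to\infty$ has a subsequence converging to an element of $\cP$. Cover $\cP$ by the interiors of finitely many of the neighborhoods in Lemma \ref{step}. For large $R$ every $g_\Omega$ lies in one of them, and we fix one for each $\Omega$.

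\emph{The tree.} Split $\phi_0$ smoothly into $O(R^{n\e})$ nonnegative pieces $\tilde\phi_\Omega$ supported in balls of radius $R^{-\e}$. These balls, with $\delta_\Omega=1$, are the initial cells. If $\delta_\Omega\leq R^{\e-1}$, we stop and put $\phi_\Omega=\tilde\phi_\Omega$. Otherwise we put $\phi_\Omega=\tilde\phi_\Omega\cdot(\psi\circ A^{-1})$, and continue with the children $(AA_\theta,\delta_\Omega\delta_\theta)$ and their amplitudes $\tilde\phi_\Omega\cdot(\psi_\theta\circ A^{-1})$. The children are cells by $(b)$.

We obtain $\phi_0=\sum_\Omega\phi_\Omega$, with $\delta_\Omega\gtrsim R^{\e-1}$ for every $\Omega$. The functions $\phi_\Omega\circ A$ are bounded in $C_c^\infty(B_1)$. Indeed, they are products of factors with values in $[0,1]$, and the factor from $l$ generations earlier has derivatives $O(10^{-l})$.

For dyadic $\delta\in[R^{-1},1]$ let $\cT_\delta$ be the set of cells with $\delta/2<\delta_\Omega\leq\delta$, and put $\phi^\delta=\sum_{\cT_\delta}\phi_\Omega$. No cell in $\cT_\delta$ descends from another. Iterating $(c)$, we get $\#\cT_\delta\lessapprox\delta^{-(m-1)/2}$, and hence
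\begin{equation}\label{mass}
\int\phi^\delta\,d\xi\lessapprox\delta^\kappa.
\end{equation}

\emph{Kernel bounds.} Put $s=-x/t$ and $s_\Omega=\delta_\Omega^{-1}\,{}^tA'(s-\nabla h(\xi_\Omega))$. Then
\[
|K_{\phi_\Omega}(x,t)|=|\det A'|\,\Big|\int e^{it\delta_\Omega(g_\Omega(\zeta)-s_\Omega\cdot\zeta)}\phi_\Omega(A\zeta)\,d\zeta\Big|.
\]
For $\Omega\in\cT_\delta$ and $|t|\leq2R$ it follows that
\begin{equation}\label{cell}
|K_{\phi_\Omega}(x,t)|\lessapprox\delta^k\jap{\delta t}^{-m/2}.
\end{equation}
This is trivial if $\delta_\Omega\leq R^{\e-1}$. Otherwise it follows from $(a)$ and stationary phase in $m$ variables \cite[Chapter VIII]{St}.

Now let $|t|\sim R$, so that $|t|\delta_\Omega\gtrsim R^\e$. The cells with $|s_\Omega|>C_*$ contribute $O(R^{-N})$ for every $N$, by integration by parts. The $\theta$-th child of $\Omega$ satisfies the opposite inequality exactly when $\theta\in\Theta(s_\Omega)$. Iterating $(d)$, we find that only $\lessapprox1$ cells of $\cT_\delta$ have $|s_\Omega|\leq C_*$. Therefore
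\begin{equation}\label{oneinf}
\|\cA_R[\phi^\delta]\|_{1\to\infty}\lessapprox\delta^k(\delta R)^{-m/2}.
\end{equation}

\emph{Bounds on $L^2$.} Let $J=[t_0,t_0+R]$. Take $w\in\mathcal S(\re)$ with $|w|\geq1$ on $[0,1]$ and $\supp\hat w\subset[-1,1]$, and put $F_\Omega=w((t-t_0)/R)E_{\phi_\Omega}f$. In the rescaled coordinates of any strict ancestor $\Omega'$, the Fourier support of $F_\Omega$ lies within $(R\delta_{\Omega'})^{-1}\leq R^{-\e}$ of the graph of $g_{\Omega'}$. We may thus iterate $(e)$ to obtain
\[
\Big\|\sum_{\cT_\delta}F_\Omega\Big\|_{L^{r_1}}^2\lessapprox\sum_{\cT_\delta}\|F_\Omega\|_{L^{r_1}}^2.
\]
We estimate each $F_\Omega$ by \eqref{cell} and Lemma \ref{TT} $(i)$, and use $\sum\phi_\Omega\leq1$. If $r\leq r_0$, this gives
\begin{equation}\label{ext}
\|E_{\phi^\delta}f\|_{L^r(\re^n\times J)}\lessapprox\delta^{e(y)}(\delta R)^{(\frac{m+2}2y-\frac m4)_+}\|f\|_{L^2},
\end{equation}
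where
\[
e(y)=\min\Big\{\frac k2-(k+1)y,\ \kappa\Big(\frac12-y\Big)\Big\}.
\]
The two expressions in $e(y)$ agree at $y=1/r_0$, and the first is the smaller for $y\geq1/r_0$. For $r=\infty$, \eqref{ext} follows from \eqref{mass}. For $r_0<r<\infty$ it follows by interpolation, since the power of $\delta R$ is zero for $y\leq1/r_0$.

\emph{Conclusion.} By Lemma \ref{TT} $(ii)$, \eqref{ext} bounds $\|\cA_R[\phi^\delta]\|_{r^*\to2}$. Interpolating with \eqref{oneinf}, we obtain
\[
\|\cA_R[\phi^\delta]\|_{p\to q}\lessapprox\big(\delta^k(\delta R)^{-\frac m2}\big)^{1-2a}\Big(R^{\frac12}\delta^{e(y)}(\delta R)^{(\frac{m+2}2y-\frac m4)_+}\Big)^{2a}.
\]
For fixed $R$ the right side is a constant times a power of $\delta$, so it is largest at $\delta=R^{-1}$ or at $\delta=1$. Since $2ay=b$, the exponents of $R$ at these two points are
\[
\max\{(k+1)(a+b)-k,\ (2k+1-\kappa)a+\kappa b-k\}
\]
and
\[
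\max\Big\{(m+1)a-\frac m2,\ \Big(\frac m2+1\Big)(a+b)-\frac m2\Big\}.
\]
The last expression is at most $(k+1)(a+b)-k$, because $m/2\geq k$ and $a+b\leq1$. Both exponents are therefore at most $-\beta_2$, and we sum over $\delta$.
\end{proof}

\section{Uniform resolvent estimates}

We prove Theorems \ref{main} and \ref{convex} together. Note that $\beta>0$ implies $p<q$.

\subsection{Proof of parts $(i)$ and $(ii)$}
The weights $\mu=\mu_{N,\tau}$ satisfy $\mu(x)\leq C_N\jap{x-x'}^{2N}\mu(x')$ uniformly in $\tau$. So a bounded family of multipliers in $C_c^\infty$ is bounded from $L^p$ to $L^q$, with or without these weights. We may thus assume that $\chi$ is supported near a point $\xi_0$ with $\lambda_0=T(\xi_0)\in I$, and that $z$, $z'$ and $\lambda$ are near $\lambda_0$.

The case $X=\ze$ reduces to the case $X=\re$. A function on $\ze^d$ with spectrum in a fixed small cube is the restriction of a function on $\re^d$ with the same spectrum. Their weighted $L^p$ norms are comparable by the Plancherel--P\'olya inequality, and restriction commutes with multipliers. Moreover, for $\chi_1$ of small support, the $\nu$-th Fourier coefficient of $e^{ix\cdot\xi}\chi_1(\xi)$ decays rapidly in $|\nu-x|$. Hence Assumption \ref{assa} extends to $x\in\re^d$.

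After a rotation, $\pa_dT(\xi_0)>0$, and near $\xi_0$ the set $M_\lambda$ is a graph $\xi_d=h_\lambda(\xi')$. We write the physical variable as $(x,t)\in\re^n\times\re$, with $n=d-1$. Apply Assumption \ref{assa} to a cutoff equal to $|\pa_dT|/|\nabla T|$ near $\xi_0$, and express $\phi$ by Fourier inversion. After a translation and a dilation of $\xi'$, this shows that $h_\lambda$ satisfies Assumption \ref{assb}, uniformly for $\lambda\in I$ near $\lambda_0$. If the level sets are convex, then $h_\lambda$ is convex or concave. We may assume $\supp\chi\subset B_{1/2}\times\re$.

It suffices to treat the sign $+$. By the Malgrange preparation theorem \cite[Theorem 7.5.5]{H}, near $(\xi_0,\lambda_0)$ we have
\[
T(\xi)-z=e(\xi,z)\,(\xi_d-w(\xi',z)),
\]
with smooth complex-valued functions $e,w$ and $e(\xi_0,\lambda_0)=\pa_dT(\xi_0)>0$. Putting $\xi_d=h_\lambda(\xi')$ with $\lambda=\operatorname{Re}z$, we find
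\begin{equation}\label{w}
w(\xi',z)=h_\lambda(\xi')+\frac{i\operatorname{Im}z}{e(\xi',h_\lambda(\xi'),z)}.
\end{equation}
Thus $\operatorname{Im}w\gtrsim\operatorname{Im}z\geq0$. Consequently $\chi(D)R_0^+(z)=(\chi/e)(D,z)\,G_z$, where $G_z$ is a constant times the convolution with
\[
1_{t>0}\int e^{i(x\cdot\xi'+tw(\xi',z))}\phi_1(\xi')\,d\xi'.
\]
Here $\phi_1\in C_c^\infty(B_1)$ equals $1$ on the projection of $\supp\chi$. The factor $(\chi/e)(D,z)$ is bounded on $L^q$ and Lipschitz in $z$.

By \eqref{w}, the amplitudes $\phi_1e^{it(w-h_\lambda)}$ are bounded in $C_c^\infty(B_1)$ for $t\geq0$. We expand them as $\sum_{\nu\in\ze^n}c_\nu(t)e^{i\nu\cdot\xi'}\phi_0(\xi')$, where $\sum_\nu\|c_\nu\|_{L^\infty}\lesssim1$. The factors $e^{i\nu\cdot\xi'}$ only translate $x$. Let $G_{z,R}$ be the part of $G_z$ with $R\leq\jap t<2R$. Proposition \ref{abstract} gives $\|G_{z,R}\|_{p\to q}\lessapprox R^{-\beta}$, and summation over dyadic $R$ proves $(i)$.

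If $R|z-z'|\leq1$, the amplitude of $G_{z',R}-G_{z,R}$ has the additional factor $e^{it(w(\xi',z')-w(\xi',z))}-1$, which is $O(R|z-z'|)$ in $C^\infty$. Hence
\[
\|G_{z',R}-G_{z,R}\|_{p\to q}\lessapprox R^{-\beta}\min\{1,R|z-z'|\}\leq R^{\alpha-\beta}|z-z'|^\alpha,
\]
which proves $(ii)$. \qed

\subsection{Carleman estimate, proof of part $(iii)$}
We keep the above reductions. Put $v=\chi(D)u$ and $g=(D_t-h_\lambda(D_x))v$. Since $1/e$ is smooth near $\supp\chi$, we have $\|\mu g\|_{L^p}\lesssim\|\mu(T(D)-\lambda)v\|_{L^p}$. Since $v$ is a Schwartz function, $v=G^+g=G^-g$, where $G^\pm$ is a constant times the convolution with $1_{\pm t>0}K_{\phi_0}$. Both operators are bounded from $L^p$ to $L^q$ by Proposition \ref{abstract}.

Let $\tilde\mu(t)=(1+t^2)^N(1+\tau t^2)^{-N}$, which is nondecreasing in $|t|$, and let $J_l=\{(x,t)\mid t\geq0,\ 2^l\leq\tilde\mu(t)<2^{l+1}\}$. On $J_l$ we have $v=\sum_{l'\geq l}G^-(1_{J_{l'}}g)$. Therefore
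\[
\|\tilde\mu v\|_{L^q(J_l)}\lesssim\sum_{l'\geq l}2^{l-l'}\|\tilde\mu g\|_{L^p(J_{l'})}.
\]
We sum in $l$ using $p\leq q$, and treat $t\leq0$ with $G^+$. This gives $\|\tilde\mu v\|_{L^q}\lesssim\|\mu g\|_{L^p}$. The same argument applies with $t$ replaced by each of $d$ linearly independent coordinates whose directions are close to the $t$-axis. The sum of the $d$ resulting weights is comparable to $\mu$. \qed

\section{Examples}

The symbols below are specified on a neighborhood of $\bar U$. They can be extended so that $T^{-1}(I)$ is compact, as in \cite{Ta}. For real $\chi$, a bound for $\chi(D)R_0^+(\lambda)$ gives the same bound for $\chi(D)R_0^-(\lambda)$ by conjugation and reflection, and hence a bound for $\chi(D)\delta(T(D)-\lambda)$. The same is true of H\"older continuity.

\begin{lem}\label{test}
Let $q\geq2$. Suppose that $\phi\gtrsim1$ on $N$ disjoint parallelepipeds of volume $\sim V$, on each of which $h$ is within $O(R^{-1})$ of an affine function. Then $\|K_\phi(\cdot,t)\|_{L^q}\gtrsim N^{1/q}V^{1-1/q}$ for $|t|\leq cR$, where $c>0$ is small.
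\end{lem}

\begin{proof}
Let $\varphi_\nu\geq0$ be affine copies of one bump function, supported in the parallelepipeds. The map $F\mapsto(\varphi_\nu(D)F)_\nu$ is bounded from $L^q$ to $\ell^q(L^q)$ for $q=2$ and $q=\infty$, and hence in between. Each $\varphi_\nu(D)K_\phi(\cdot,t)$ has modulus $\gtrsim V$ on a set of measure $\gtrsim1/V$.
\end{proof}

\subsection{Convex examples, proof of Theorem \ref{sharp} $(i)$}
Take $I=[-1,1]$, $\chi=1$ near $0$, and
\[
T=\xi_d-h(\xi'),\qquad h(u,v)=|u|^2+v_1^A+\dots+v_{n'}^A,\qquad u\in\re^l,
\]
with $A$ even. Put $\kappa'=n'/A$ and $k'=l/2+\kappa'$. The level sets are convex, and they have decay of order $k'$ by van der Corput's lemma.

Suppose that the resolvent is bounded ($\alpha=0$) or H\"older continuous of order $\alpha$. Take $0\neq\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=0$. Integration in $\lambda$ gives
\[
\|\chi(D)R\,\varphi(RT(D))\|_{p\to q}\lesssim R^{-\alpha}.
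\]
Assume first that $q\geq2$. We test this bound on $f$, where $\hat f=\phi(\xi')\phi'(\xi_d)$ is a bump function adapted to a box $\Pi\subset\{\chi=1\}$, and $\phi'=1$ within $R^{-1}$ of $h(\supp\phi)$. Then $\|f\|_{L^p}\sim|\Pi|^{1/p^*}$, and the image of $f$ is a constant times $\hat\varphi(-t/R)K_\phi(x,t)$. We apply Lemma \ref{test} with $V=R^{-k'}$ in two ways:
\begin{itemize}
\item $\Pi$ has sides $\sim R^{-1/2}$, $R^{-1/A}$, $R^{-1}$ in $u$, $v$, $\xi_d$, and $N=1$;
\item $\Pi$ has sides $\sim1$, $R^{-1/A}$, $1$ in $u$, $v$, $\xi_d$, and $N\sim R^{l/2}$.
\end{itemize}
These choices give
\[
\alpha\leq k'-(k'+1)\Big(\frac1q+\frac1{p^*}\Big),\qquad\alpha\leq k'-\frac{l+1+\kappa'}q-\frac{\kappa'}{p^*}.
\]
Now take $(l,\kappa')=(m,0)$, and also $l=m-1$ with $\kappa'\geq\kappa$ arbitrarily close to $\kappa$. Since we may assume $a=1/q$ by duality, one of these examples fails when $\alpha>\beta_2$. If $q<2$, Bernstein's inequality would give the same bound with $q=2$, which fails for $(l,\kappa')=(m,0)$. \qed

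\subsection{A nonconvex example, proof of Theorem \ref{sharp} $(ii)$}
We first construct a phase with many flat boxes at scale $R^{-1}$, whose Fourier transform is unusually large only for a limited range of $t$. We then add several such phases for which these ranges are almost disjoint.

For $z\in\re^L$ put $z_0=1$ and
\[
\zeta_l(z;\sigma)=\sum_{\nu=0}^l\binom l\nu z_\nu(-\sigma)^{l-\nu},\qquad u_l(z)=\zeta_l(z;z_1),\qquad
\Psi(z)=\sum_{\nu=0}^L\binom{L+1}\nu u_\nu z_1^{L+1-\nu}.
\]
Then $u_0=1$ and $u_1=0$, and $z\mapsto(z_1,u_2,\dots,u_L)$ preserves measure. The binomial theorem gives
\begin{equation}\label{binom}
\zeta_l(z;\sigma)=\sum_{\nu=0}^l\binom l\nu u_\nu(z_1-\sigma)^{l-\nu}.
\end{equation}
Thus $\Psi(z)$ is the value of an extra coordinate $z_{L+1}$ for which $u_{L+1}=0$. By \eqref{binom} with $l=L+1$, if $|\zeta_l(z;\sigma)|\leq w^l$ for $1\leq l\leq L$, then $|u_l|\lesssim w^l$, and $\Psi$ is within $O(w^{L+1})$ of an affine function depending only on $\sigma$.

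Let $r\geq1$ and $L\geq10r$ be integers. Let $A$ be a multiple of $2\cdot L!$ such that
\[
f=\frac{rL(L+1)/2+2}A\leq\frac1{10}.
\]
For $0<g<r/A$ and large $R$, put $w=R^{-1/A}$, $\rho=wR^{g/r}$ and $\tau=R^{-1}w^{-L-1}$. For $z^1,\dots,z^r\in\re^L$ and $y\in\re^2$, write $s=(z_1^1,\dots,z_1^r)$ and define
\[
\Phi=(|y|^2+|s|^2-\rho^2)^{A/2}+\sum_{\nu=1}^r\Big(\sum_{l=2}^Lu_l(z^\nu)^{A/l}+\tau\Psi(z^\nu)\Big).
\]

\begin{lem}\label{block}
The following hold uniformly in $R$.
\begin{itemize}
\item[$(i)$] For $|t|=R^x\geq1$ and every affine $\ell$,
\[
\Big|\int_{[-1,1]^{rL+2}}e^{it(\Phi-\ell)}\Big|\lesssim|t|^{-f}R^{B(x)},\quad
B(x)=\min\Big\{\Big(g-\frac{r(1-x)}A\Big)_+,\ \frac{r(1-x)_+}L\Big\}.
\]
\item[$(ii)$] There are $\gtrsim R^g$ disjoint parallelepipeds of volume $\sim R^{-f-g/r}$, within $O(\rho)$ of the origin, on each of which $\Phi$ is within $O(R^{-1})$ of an affine function.
\end{itemize}
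\end{lem}

\begin{proof}
$(i)$ We use the estimate of Basu, Guo, Zhang and Zorin-Kranich \cite[Theorem 1.1]{BGZZ}: for a real polynomial $Q$ on a fixed cube, $|\int e^{iQ}|\lesssim\sup_c|\{|Q-c|\leq1\}|$, with a constant depending only on the degree and the dimension. So it suffices to bound the measure of $\{|\Phi-\ell|\leq\delta\}$, where $\delta=R^{-x}$.

In the coordinates $(s,u,y)$, \eqref{binom} with $\sigma=0$ gives $\Phi-\ell=X_0(s)+\sum_jX_j$. Here
\[
X_0(s)=\sum_\nu\big(\tau s_\nu^{L+1}+p_\nu(s_\nu)\big),\qquad\deg p_\nu\leq L.
\]
For fixed $s$, each $X_j$ depends on its own variable and is of one of two types. We attach to it a size $Y_j$ and an exponent $e_j$:
\[
\begin{array}{lll}
X_j=u^{A/l}+cu,&Y_j=u^{A/l}+|cu|,&e_j=l/A,\\[2pt]
X_j=(|y|^2+c')^{A/2}+c\cdot y,&Y_j=(|y|^2+c')^{A/2}+|c||y|,&e_j=2/A.
\end{array}
\]
Note that $\sum e_j=f-r/A$. Uniformly in the constants $c,c',c''$ and in $\sigma\geq\delta$,
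\begin{equation}\label{XY}
|\{Y_j\leq\sigma\}|\lesssim\sigma^{e_j},\qquad|\{Y_j\sim\sigma,\ |X_j-c''|\leq\delta\}|\lesssim\sigma^{e_j}(\delta/\sigma)^{1/4}.
\end{equation}
The first bound is clear, so in the second we may assume $\sigma\gg\delta$. For the first type, at each point either $|X_j''|\gtrsim\sigma^{1-2e_j}$ or $|X_j'|\gtrsim\sigma^{1-e_j}$, and the bound follows. For the second type we use polar coordinates. Where $|c||y|\geq(\sigma\delta)^{1/2}$, the admissible angles have measure $O((\delta/\sigma)^{1/4})$. Elsewhere $(|y|^2+c')^{A/2}$ is comparable to $\sigma$ and lies in an interval of length $O((\sigma\delta)^{1/2})$. This confines $|y|^2$ to a set of measure $O(\sigma^{2/A}(\delta/\sigma)^{1/2})$.

Split $\{|\Phi-\ell|\leq\delta\}$ according to the dyadic size $\sigma$ of $\max\{\delta,\max_jY_j\}$. On each part, $|X_0(s)|\lesssim\sigma$ and $|s|\lesssim\rho+\sigma^{1/A}$. Van der Corput's lemma in each $s_\nu$ and \eqref{fejer} give $|\{|X_0|\lesssim\sigma\}|\lesssim(\sigma/\tau)^{r/(L+1)}$. By \eqref{XY}, the measure is at most a constant times
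\[
\sum_{\sigma\geq\delta}(\delta/\sigma)^{1/4}\sigma^{f-r/A}\min\big\{(\rho+\sigma^{1/A})^r,\ (\sigma/\tau)^{r/(L+1)}\big\}.
\]
Since $f+r/(L+1)<1/4$, the sum is comparable to its term $\sigma=\delta$. This term is comparable to $\delta^f$ times $R$ to the power
\[
\min\Big\{\Big(g-\frac{r(1-x)}A\Big)_+,\ r(1-x)\Big(\frac1{L+1}-\frac1A\Big)\Big\}\leq B(x).
\]

$(ii)$ For $s^0\in3w\ze^r$ with $|s^0|\leq\rho/2$, put $y_1^0=(\rho^2-|s^0|^2)^{1/2}$. Consider the parallelepiped
\[
|\zeta_l(z^\nu;s_\nu^0)|\leq w^l\ \ (\text{all }l\geq1,\ \nu),\qquad|y_2|\leq w,\qquad|y_1^0(y_1-y_1^0)+s^0\cdot(s-s^0)|\leq w^2.
\]
There are $\sim(\rho/w)^r=R^g$ of these. They are disjoint and have volume $\sim R^{-f}w/\rho$. On each of them $|y|^2+|s|^2-\rho^2=O(w^2)$ and $u_l=O(w^l)$. Since $w^A=\tau w^{L+1}=R^{-1}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} $(ii)$]
Put $q_0=2+(1-\kappa)/k$, so that $(q_0-1)k=(m+1)/2$. Fix integers $r\geq2q_0$ and $J>10q_0$. Choose successively pairs $(L_j,A_j)$, $1\leq j\leq J$, as above, with $L_{j+1}\geq JA_j$ and $f_j<\kappa/J$. Fix a rational $g$ with $0<g\leq1/(2A_J)$. Let $\Phi_j$ and $B_j$ be the corresponding functions, with the same $r$, $g$ and $R$. We claim that
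\begin{equation}\label{tents}
\sum_jB_j(x)\leq4gx,\qquad x\geq0.
\end{equation}
Let $j$ be the first index with $1-x<gA_j/r$; if there is none, the sum vanishes. Then $x>1/2$, and $B_{j'}(x)=0$ for $j'<j$. We may assume $x<1$, so that $B_j(x)\leq g$ and $B_{j'}(x)\leq gA_j/L_{j'}\leq g/J$ for $j'>j$. This proves \eqref{tents}.

Choose $n'$ and an even $A_0$ with $\kappa+4g\leq n'/A_0+\sum_jf_j\leq\kappa+5g$. In separate groups of variables, define
\[
\Phi^R=\xi_1^2+\dots+\xi_{m-1}^2+v_1^{A_0}+\dots+v_{n'}^{A_0}+\Phi_1+\dots+\Phi_J.
\]
The oscillatory integral of $\Phi^R$ over the cube factorizes. By Lemma \ref{block} $(i)$ and \eqref{tents}, it is $O(\jap t^{-k})$, uniformly in $R$ and in linear perturbations. A Fourier series expansion gives the same bound for smooth amplitudes.

Put $R=\lambda^{-M}$, with $M$ chosen so that every $\rho_j^2$ and $\tau_j$ is an integer power of $\lambda$ of degree at least $2$. Then $h_\lambda=\lambda+\Phi^R$ is a polynomial in $(\xi',\lambda)$, and $\pa_\lambda h_\lambda=1$ at $\lambda=0$. The equation $\xi_d=h_\lambda(\xi')$ therefore defines a smooth function $\lambda=T(\xi)$ near $0$. It satisfies Assumption \ref{assa} on a small ball $U$ with $I=[0,\lambda_1]$ and $\lambda_1$ small, the case $\lambda=0$ following by continuity.

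Take $\chi\geq0$ with $\chi=1$ near $0$. The kernel of $\chi(D)\delta(T(D)-\lambda)$ is a constant times $K_\phi$, with phase $h_\lambda$ and $\phi\gtrsim1$ near $0$. Products of the boxes in Lemma \ref{block} $(ii)$, with sides $R^{-1/2}$ in $\xi_1,\dots,\xi_{m-1}$ and $R^{-1/A_0}$ in $v$, satisfy the hypothesis of Lemma \ref{test} with
\[
N\gtrsim R^{\frac{m-1}2+Jg},\qquad V\gtrsim R^{-k-5g-Jg/r}.
\]
Thus $\|K_\phi\|_{L^q(\re^d)}^q\gtrsim RNV^{q-1}$. At $q=q_0$ the exponent of $R$ is at least
\[
g\big(J-(q_0-1)(5+J/r)\big)>0,
\]
and it remains positive for some $q>q_0$. Hence the norm from $L^1$ to $L^q$ is unbounded as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Bernstein's inequality, admissibility of $(1,q)$ passes to larger $q$. So the assertions for $2k\notin\ze$ follow from Theorems \ref{main} and \ref{sharp} $(ii)$. If $2k=m$, a pair outside $S_k$ satisfies $\beta_2<0$ or $a=m/(2m+2)$. The first case is covered by Theorem \ref{sharp} $(i)$. In the second we may assume $q=2+2/m$. For $h=\xi_1^2+\dots+\xi_m^2$, Lemma \ref{test} gives $\|K_\phi(\cdot,t)\|_{L^q}^q\gtrsim\jap t^{-1}$, so $K_\phi\notin L^q$. This case is also contained in \cite{MS}.
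\end{proof}

\appendix

\section{Some estimates for the Hessian}\label{appA}

We use two standard facts \cite[Chapters 4 and 5]{YC} about a semialgebraic set $Z$ of bounded complexity in a fixed ball. First, $Z$ has $O(1)$ connected components, and two points of a component are joined in it by a piecewise $C^1$ curve of length $O(1)$. Second, if $\dim Z\leq l$, then the $l$-dimensional Hausdorff measure of $Z$ is $O(1)$.

\begin{proof}[Proof of Proposition \ref{sublevel}]
Let $\e$ and $\eta$ be small, and put $\delta=(2\eta)^{2/(m(m+1))}$. We work in one of $O(\eta^{-n\e})$ cubes of side $\eta^\e$. On the doubled cube, $h$ is within $\eta^2$ in $C^2$ of a Taylor polynomial $P$ whose degree depends only on $\e$.

Let $s_1\geq s_2\geq\cdots$ be the singular values of $\nabla^2P$, and put $s_0=1$. Where $|\cM|\leq\eta$ we have $s_1\cdots s_m\leq2\eta$. Hence there is a first $l\in\{0,\dots,m-1\}$ with $s_{l+1}\leq\delta s_l$, and then $s_l\geq\delta^l$. The sum of the principal minors of order $l$ is $\pm s_1\cdots s_l(1+O(\delta))$, so one of them is comparable in modulus to $s_1\cdots s_l$.

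The sublevel set in the cube is therefore covered by $O(|\log\eta|^2)$ compact semialgebraic sets $E$ of bounded complexity, on each of which
\[
s_l\sim\Lambda,\qquad s_{l+1}\leq\delta s_l,\qquad|\det P_{uu}|\sim s_1\cdots s_l\sim\Theta.
\]
Here $l$, the numbers $\Lambda,\Theta\lesssim1$ and the splitting $\xi=(u,v)$, $u\in\re^l$, are fixed. It suffices to prove that $|E|\lesssim\delta^{\kappa/m}$.

If $l=0$, then $\nabla^2P=O(\delta)$ on $E$. By integration along curves, $P$ is within $O(\delta)$ of an affine function on each component of $E$, and Lemma \ref{plate} $(ii)$ applies. Let $l\geq1$. Then $m\geq2$ and $\kappa/m\leq1/4$, so we may assume $|E|\geq\delta^{1/4}$. Cramer's rule gives, on $E$,
\begin{equation}\label{cramer}
\|P_{uu}^{-1}\|\lesssim\Lambda^{-1},\qquad\|P_{vv}-P_{vu}P_{uu}^{-1}P_{uv}\|\lesssim\delta\Lambda.
\end{equation}

Let $G=\nabla_uP$ and $E_s=E\cap G^{-1}(s)$. The fiber $G^{-1}(s)$ is a graph over $v$ near each point of $E_s$. Let $\nu_s$ be the measure $dv$ on it. Then $\int\nu_s(E_s)\,ds\sim\Theta|E|$. Moreover $|G(E)|\lesssim\Theta$, by an argument of Yomdin. Indeed, the lexicographically first points of the fibers $E_s$ form a semialgebraic set of bounded complexity and of dimension at most $l$. It is mapped onto $G(E)$, and all $l\times l$ minors of $\nabla G$ are $O(\Theta)$ on it, so the area formula applies.

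Put $F(\xi,\xi')=P(\xi')-P(\xi)-\nabla P(\xi)\cdot(\xi'-\xi)$. Along a curve of bounded length in $E_s$, $\nabla_uP$ is constant, and $\nabla_vP$ varies by $O(\delta\Lambda)$ because of \eqref{cramer}. Hence $|F|\leq C\delta\Lambda$ when $\xi$ and $\xi'$ lie in the same component of $E_s$. Let
\[
W=\{(\xi,\xi')\in E\times E\mid G(\xi)=G(\xi'),\ |F(\xi,\xi')|\leq C\delta\Lambda\}.
\]
Near $W$, the manifold $G(\xi)=G(\xi')$ has the local coordinates $(u,v,v')$, and we give it the measure $du\,dv\,dv'$. By the Cauchy--Schwarz inequality, the measure of $W$ is
\[
\gtrsim\Theta^{-1}\int\nu_s(E_s)^2\,ds\gtrsim\frac{\Theta|E|^2}{|G(E)|}\gtrsim|E|^2.
\]
Since $G(\xi)=G(\xi')$, in these coordinates we have
\[
\nabla_uF=-P_{uu}(\xi)(u'-u)-P_{uv}(\xi)(v'-v).
\]

Fix $v$, $v'$ and all components of $u$ except $u_j$. The part of $W$ where $|\pa_{u_j}F|\geq\tau$ then consists of $O(1)$ points and arcs parametrized by $u_j$. On each arc $F$ is monotone and $O(\delta\Lambda)$, so the arc has $u_j$-length $O(\delta\Lambda/\tau)$. Take $\tau$ to be a large multiple of $\delta\Lambda/|E|^2$. Then $|\nabla_uF|\lesssim\tau$ on at least half of $W$, and on this half \eqref{cramer} gives
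\begin{equation}\label{linear}
|u'-u+P_{uu}^{-1}(\xi)P_{uv}(\xi)(v'-v)|\lesssim\delta/|E|^2\leq\delta^{1/2}.
\end{equation}

By Fubini's theorem there is a point $\xi\in E$ for which the corresponding points $\xi'$ have $\nu_{G(\xi)}$-measure $\gtrsim|E|$. Their projection to the variable $v'$ has bounded multiplicity by B\'ezout's theorem, so it also has measure $\gtrsim|E|$. Let $\ell$ be the first order Taylor polynomial of $P$ at $\xi$. At each such $\xi'$ we have $P-\ell=O(\delta)$ and $\nabla_u(P-\ell)=0$. Thus $h-\ell=O(\delta)$ at all the points $(u'+u'',v')$ with $|u''|\leq\delta^{1/2}$. These points form a set of measure $\gtrsim\delta^{l/2}|E|$. By \eqref{linear} it lies in a set of the form considered in Lemma \ref{plate} $(ii)$. Hence $|E|\lesssim\delta^{\kappa/m}$.
\end{proof}

\section{Decomposition of convex polynomials}\label{appB}

We use the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD}. Let $S\subset\re^{l+1}$ be a compact $C^2$ hypersurface with positive definite second fundamental form, and let $2\leq r\leq2(l+2)/l$. Suppose that the $\hat F_\theta$ are supported in the $O(\rho^2)$-neighborhoods of caps of $S$ of diameter $O(\rho)$ whose centers are $\gtrsim\rho$ apart. Then
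\begin{equation}\label{BD}
\Big\|\sum F_\theta\Big\|_{L^r}^2\leq C_\e\rho^{-\e}\sum\|F_\theta\|_{L^r}^2.
\end{equation}
By Fubini's theorem and Minkowski's inequality, \eqref{BD} also holds for the preimages of these sets under a surjective affine map.

\begin{proof}[Proof of Lemma \ref{step}]
Let $L=\{e\in\re^n\mid\pa_eP\equiv0\}$ and
\[
Z=\{\zeta\in L^\perp\cap B_1\mid\operatorname{rank}\nabla^2P(\zeta)<m\}.
\]
If $n=1$, then $m=1$ and $Z$ is finite. If $n\geq2$, then $\nabla P$ is injective on $L^\perp$. Indeed, if $\nabla P(\zeta)=\nabla P(\zeta+e)$, then the convex polynomial $P$ is affine on the line $\zeta+\re e$. A convex function on $\re^n$ with this property has constant derivative $\pa_eP$, and the constant is $0$ because $\nabla P(0)=0$.

There are compact semialgebraic sets $Z=Z_n\supset\dots\supset Z_{-1}=\emptyset$ with $\dim Z_l\leq l$, such that $\Sigma_l=Z_l\setminus Z_{l-1}$ is empty or is a smooth $l$-manifold on which $\nabla P$ is an immersion. To define $Z_{l-1}$, stratify $Z_l$. Take the closure of the union of the lower dimensional strata, the frontiers of the $l$-dimensional strata, and the points of the latter where $\nabla P$ is not an immersion. This last set has dimension less than $l$, by injectivity and the constant rank theorem. It follows that $\Sigma_l$ is empty for $l\geq m$, and that $\nabla^2P$ is positive definite on the tangent spaces of $\Sigma_l$.

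We cover $Z_0,Z_1,\dots$ in turn by open subsets $O_\theta$ of $L^\perp$. Once $Z_{l-1}$ is covered, the rest of $Z_l$ is a compact subset of $\Sigma_l$. Cover it by finitely many small compact patches $\Gamma\subset\Sigma_l$ with two properties. First, $\nabla P$ is bi-Lipschitz on $\Gamma$. Second, let $\zeta_0\in\Gamma$ be the center of the patch, $\pi$ the orthogonal projection onto $T_{\zeta_0}\Sigma_l$, and $\ell$ the first order Taylor polynomial of $P$ at $\zeta_0$. Then the affine map
\begin{equation}\label{proj}
(\zeta,\tau)\mapsto(\pi\zeta,\ \tau-\ell(\zeta))
\end{equation}
sends the graph of $P$ over $\Gamma$ diffeomorphically into a hypersurface of $\re^{l+1}$ with positive definite second fundamental form. This is possible for $l\geq1$ because $\nabla^2P(\zeta_0)$ is positive definite on $T_{\zeta_0}\Sigma_l$. For $l=0$ the patches are points.

For each patch choose a small $\rho>0$ and a maximal $\rho$-separated subset of $\Gamma$. The indices $\theta$ of this patch are the pairs consisting of a point $\zeta_\theta$ of this subset and a point $e_\theta$ of a fixed finite $1/40$-net of $L\cap B_1$. Put
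\[
O_\theta=\{\zeta\in L^\perp\mid|\zeta-\zeta_\theta|<2\rho,\ \operatorname{dist}(\zeta,\Gamma)<\rho^2\},\qquad c_\theta=\zeta_\theta+e_\theta,\qquad\delta_\theta=C_1\rho^2,
\]
where $C_1$ is a large constant depending only on $\cP$. Let $A_\theta'$ be $4\rho$ on $L^\perp$ and $1/10$ on $L$. The function $\psi_\theta$ will be supported in the open set
\[
O_\theta+\{e\in L\mid|e-e_\theta|<1/20\}\subset A_\theta B_1.
\]

Suppose $\varsigma\leq\rho^2$. Since $P$ is constant along $L$, $(b)$ holds. In the following bounds, $\theta$ runs over one patch, and the constants may depend on the patch but not on $\rho$.
\begin{itemize}
\item There are $O(\rho^{-l})$ indices and $l\leq m-1$, so the sum in $(c)$ is $O(\rho^{2\e})$.
\item If $\theta\in\Theta(s)$, then $|s-\nabla P(\zeta_\theta)|\lesssim\rho$. For small $\rho$ this forces $|s|\leq C_*$. It holds for $O(1)$ indices, so the sum in $(d)$ is $O(\rho^{2\e})$.
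\item For $l\geq1$ we have $r_1\leq2(l+2)/l$, and \eqref{proj} maps the Fourier supports in $(e)$ into the $O(\rho^2)$-neighborhoods of caps of diameter $O(\rho)$. By \eqref{BD},
\[
\Big\|\sum F_\theta\Big\|_{L^{r_1}}^2\lesssim\rho^\e\sum\delta_\theta^{-\e}\|F_\theta\|_{L^{r_1}}^2.
\]
For $l=0$ the same bound follows from the triangle inequality.
\end{itemize}
Number the patches $\nu=1,2,\dots$ in the order of their construction. For the $\nu$-th patch take $\rho$ so small that $4\rho\leq1/10$, $\delta_\theta\leq1/2$, and the three constants just obtained are at most $4^{-\nu}$. Summing over $\nu$, with the Cauchy--Schwarz inequality in the case of $(e)$, gives $(c)$, $(d)$ and $(e)$.

Finally, our open sets cover the compact set $Z+(L\cap B_1)$. Choose $\psi_\theta\geq0$ subordinate to them, with $\sum\psi_\theta\leq1$ and with equality near this compact set. Then $\nabla^2P$ has rank at least $m$ on $B_1\cap\supp\psi$, and $(a)$ holds for small $\varsigma$.
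\end{proof}

\end{document}
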